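\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[headings]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\IH}{\mathcal{IH}}
\newcommand{\HBM}{\mathcal H^{\mathrm{BM}}}
\newcommand{\ff}{\mathbf f}
\newcommand{\h}{\mathsf h}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Lusztig's integral quantum groups from intersection homologies of configuration spaces}
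\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Lusztig's divided power form of the negative half of a quantum group is a twisted intersection homology of spaces of colored points in the plane. The perversity depends only on the sign of the order of vanishing of the master function along each collision. The result holds for every symmetrizable Kac--Moody algebra, over $\Z[v^{\pm1}]$ and after every specialization, with no condition on roots of unity or on the characteristic. Punctures give the Weyl modules and their tensor products. This sharpens a theorem of Bigelow and Martel, which treats semisimple Lie algebras over the field of rational functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum groups and their integral forms}

Fix a symmetrizable generalized Cartan matrix $(a_{ij})_{i,j\in I}$, with Kac--Moody algebra $\mathfrak g$, simple roots $\alpha_i$ and inner product $\alpha_i\cdot\alpha_j=d_ia_{ij}$, where the $d_i$ are positive integers. We follow the conventions of Lusztig's book \cite{L}. Put $\A=\Z[v^{\pm1}]$ and $v_i=v^{d_i}$.

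Let ${}'\ff$ be the free $\Q(v)$-algebra on symbols $\theta_i$. It carries Lusztig's bilinear form, which we rescale so that $(\theta_i,\theta_i)=1$. The quotient $\ff$ by the radical is the negative half of $U_v\mathfrak g$. It contains two lattices:
\begin{itemize}
\item \emph{Lusztig's integral form} $U$, the $\A$-algebra generated by the divided powers $\theta_i^{(k)}=\theta_i^k/[k]_{v_i}!$;
\item the \emph{dual form} $U^*=\{x\in\ff:(x,U)\subset\A\}$.
\end{itemize}
For a dominant integral weight $\mu$, let $\Lambda_\mu$ be the simple module with highest weight vector $\eta_\mu$, on which $\theta_i$ acts as $F_i$. The \emph{Weyl module} is $V(\mu)=U\eta_\mu$. Throughout, $R$ is an arbitrary commutative $\A$-algebra, and $U_R$, $U_R^*$, $V_R(\mu)$ are obtained by base change. When $v$ goes to a root of unity we get Lusztig's quantum group, and for $v=1$ we get the hyperalgebra.

For semisimple $\mathfrak g$, Bigelow and Martel \cite{BM} study two twisted homologies of colored configurations in a disk. (Their parameter is $q=v^2$.) The ordinary homology $\cH$ is a free algebra. Their main theorem says that its image in the Borel--Moore homology $\HBM$ becomes $\ff$ over the field of fractions. They also construct an algebra morphism $U\to\HBM$. Neither homology gives $U$ itself: the image of $\cH$ misses the divided powers, and $\HBM$ is too large. Moreover the morphism does not stay injective under specialization. In type $A_2$, for instance, $\theta_1\theta_2$ and $\theta_2\theta_1$ have the same image at $v=1$.

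For generic complex $v$, results of this kind go back to Schechtman and Varchenko \cite{SV}. An integral model for the Verma modules of $\mathfrak{sl}_2$ is due to Martel \cite{M}. Bezrukavnikov, Finkelberg and Schechtman \cite{BFS} showed that, at a root of unity, intersection homology with the middle perversity gives the \emph{small} quantum group. Kapranov and Schechtman \cite{KS} extended this to Nichols algebras. In characteristic zero they also attach a perverse sheaf to any connected graded bialgebra, taking the bialgebra as input.

The closest work on Lusztig's form is Gaitsgory's \cite{G}, for finite type and a field of coefficients. He defines the corresponding perverse sheaves by deforming the parameter. Under restrictions on the order of the root of unity, he describes them inductively and realizes them by means of Zastava spaces.

In another direction, Looijenga \cite{Lo} and Belkale, Brosnan and Mukhopadhyay \cite{BBM} realize the complex Knizhnik--Zamolodchikov local systems as images of maps between two cohomology groups. The boundary conditions of these groups are dictated by the signs of residues. We borrow this idea. It is developed in \cite{BFM}, where the constancy of ranks under a rescaling of the weights also plays a part.

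\subsection{Content of the paper}

Section~\ref{S:homology} introduces the spaces and their homologies. A coloring $c=\sum c_i\alpha_i$ determines the space $X_c$ of $|c|=\sum c_i$ points in the plane, of which $c_i$ have color $\alpha_i$. These points may collide. When a group of total color $\lambda=\sum\lambda_i\alpha_i$ shrinks to a point, the master function vanishes to order
\[
e(\lambda)=\tfrac12\,\lambda\cdot\lambda-\sum_i\lambda_id_i .
\]
We call the collision \emph{repulsive}, \emph{neutral} or \emph{attractive} according as $e(\lambda)$ is positive, zero or negative. We define intersection homology groups $\IH_{c,p}(R)$, with the local system and the relative part of \cite{BM}, by one rule. Chains may run freely into repulsive collisions, they must avoid attractive ones, and they obey the middle perversity at neutral ones. Section~\ref{S:algebra} proves the main result.

\begin{theorem}\label{T:main}
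For every symmetrizable $\mathfrak g$ and every commutative $\A$-algebra $R$, the group $\IH_{c,p}(R)$ vanishes unless $p=|c|$. Stacking makes $\IH(R)=\bigoplus_c\IH_{c,|c|}(R)$ an algebra, and
\[
\IH(R)\cong U_R .
\]
\end{theorem}

The same algebra can be described by relative homology. The configuration space has a compactification with one boundary face for each collision. Let $\cH^>$ be the middle homology relative to the repulsive faces, and $\cH^\ge$ the one relative to the repulsive and neutral faces. Define $\cH^<$ and $\cH^\le$ in the same way from the attractive faces. The map of Bigelow and Martel factors as $\cH\to\cH^>\to\cH^\ge\to\HBM$.

\begin{theorem}\label{T:image}
Over every $R$, the image of $\cH^>\to\cH^\ge$ is $\IH(R)\cong U_R$, and the image of $\cH^<\to\cH^\le$ is $U_R^*$. Over $\A$, the map $\cH^\ge\to\HBM$ is injective. A Borel--Moore class therefore belongs to Lusztig's form if and only if it comes from $\cH^>$.
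\end{theorem}

The proof has two steps. Using the graph of the master function, we show that the rank of $\cH^>\to\cH^\ge$ does not drop at any specialization. This makes the images of $\cH^>$ and $\cH^<$ dual lattices in $\ff$. We then show that in each degree $c$ with $|c|\ge2$, one of these two lattices is spanned by products, and so is the matching one of $U$ and $U^*$. An induction finishes the proof.

In Section~\ref{S:modules} we add punctures carrying dominant weights. A collision at a puncture of weight $\mu$ is classified by the sign of $e_\mu(\lambda)=e(\lambda)-\mu\cdot\lambda$.

\begin{theorem}\label{T:modules}
Suppose the plane has punctures of dominant integral weights $\mu_1,\dots,\mu_n$. For every $R$, the intersection homology is concentrated in the middle degree and is the image of $\cH^>\to\cH^\ge$. As a $U_R$-module it is $V_R(\mu_1)\otimes\dots\otimes V_R(\mu_n)$.
\end{theorem}

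The model also yields a purely algebraic vanishing theorem. In finite type, statements of this kind belong to the theory of Kempf vanishing (see \cite{RH}) and linkage. Our proof is the same in all types.

\begin{coro}\label{C:tor}
For every $R$, the components of degree $c$ satisfy
\begin{enumerate}
\item $\Tor_*^{U_R}(R,R)_c=0$ if $e(c)<0$;
\item $\Tor_*^{U_R^*}(R,R)_c=0$ if $e(c)>0$;
\item $\Tor_*^{U_R}(R,V_R(\mu))_c=0$ if $e_\mu(c)<0$, where $\eta_\mu$ has degree $0$.
\end{enumerate}
\end{coro}

Appendix~\ref{A:duality} contains the duality statement that we need. We use the standard theory of constructible and perverse sheaves \cite{BBD,KSch,Sch}.

\section{Colored configuration spaces and their twisted homologies}\label{S:homology}

\subsection{Collisions and the master function}

For a coloring $c=\sum c_i\alpha_i$, with $c_i\in\mathbb N$, put $m=|c|$ and
\[
X_c=\prod_{i\in I}\C^{c_i}/\mathfrak S_{c_i}.
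\]
Until Section~\ref{S:several} we treat two cases in parallel. Either the plane has no puncture, or it has one puncture at the origin, of dominant weight $\mu$. Let $\Conf_c\subset X_c$ be the open set where the points are distinct from each other and from the puncture.

List the points color by color as $z_1,\dots,z_m$, and let $\beta_a$ be the color of $z_a$. The \emph{master function} is
\[
\Phi=\prod_{a<b}(z_a-z_b)^{\beta_a\cdot\beta_b}\,\prod_a z_a^{-\mu\cdot\beta_a}\ :\ \Conf_c\to\C^* ,
\]
where the last product is omitted if there is no puncture. It is well defined because $\alpha_i\cdot\alpha_i$ is even.

\begin{defn}
A \emph{collision} is a group of at least two coincident points away from the puncture, or a group of at least one point at the puncture. Its \emph{type} records its total color $\lambda$ and which of the two cases occurs. Its \emph{exponent} is $e(\lambda)$ in the first case and $e_\mu(\lambda)$ in the second. It is repulsive, neutral or attractive according as the exponent is positive, zero or negative.
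\end{defn}

The list of collision types stratifies $X_c$. A complex of sheaves is \emph{stratified} if its cohomology sheaves are locally constant and of finite type on the strata. We write $0\in X_c$ for the configuration with all points at the origin, and call its collision the \emph{total} one. The function $\Phi$ is homogeneous, and its degree is the exponent of the total collision.

\subsection{Local system}

Let $\mathcal L$ be the rank one local system of $R$-modules on $\C^*$ with monodromy $v^2$, and let $\sgn$ be the sign local system on $\Conf_c$. Put
\[
L=\sgn\otimes\,\Phi^*\mathcal L .
\]
This is the local system of \cite{BM}, with the puncture variables specialized to powers of $v$. We trivialize it on vertically aligned configurations, in such a way that exchanging two neighbors $z_a,z_b$ by a positive half-turn multiplies by $-v^{\beta_a\cdot\beta_b}$.

\subsection{Homologies with prescribed collisions}\label{S:prescribed}

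Let $\ell$ be the vertical axis if there is no puncture, and its closed upper half otherwise. Let $X_c(\ell)$ be the set of configurations lying on $\ell$, and let $S$ be its complement. For a complex $\F$ on $X_c$ put
\[
\h(\F)=R\Gamma_!(X_c(\ell),\F),
\]
where $!$ denotes compact supports. When $\F$ is a complex of chains, $\h(\F)$ computes the homology of the pair $(X_c,S)$. This $S$ is a thickening of the relative part in \cite{BM}, which consists of the configurations touching the marked boundary of the disk.

Let $\pi:\overline{\Conf}_c\to X_c$ be the Axelrod--Singer compactification of the collisions \cite{Si}, with the puncture treated as one more point that is kept fixed. It is an oriented manifold with corners, its interior is $\Conf_c$, the map $\pi$ is proper, and $L$ extends to it. The boundary faces correspond to groups of colliding points. The fiber of $\pi$ over a configuration lies in the face of each of its collisions. If $\varrho_J$ are local equations of the faces through a point and $e_J$ are their exponents, then near that point
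\begin{equation}\label{E:monomial}
|\Phi|=g\prod_J\varrho_J^{\,e_J}
\end{equation}
with $g$ continuous and positive up to the boundary.

\begin{defn}
Let $\Sigma$ be a set of collision types and $\Sigma'$ its complement. Let $L^\Sigma\subset L$ be the subsheaf on $\overline{\Conf}_c$ that vanishes on the faces with type in $\Sigma'$ and equals $L$ elsewhere. Put
\[
\cP^\Sigma_c=R\pi_*L^\Sigma[m],\qquad \cH^\Sigma_c=H^0\h(\cP_c^\Sigma),\qquad \cH^\Sigma=\bigoplus_c\cH_c^\Sigma .
\]
We write $>$, $\ge$, $<$, $\le$ for the sets of types whose exponent has the indicated sign.
\end{defn}

By Poincar\'e duality, $\cH^\Sigma_c$ is the $m$-th homology of $\overline{\Conf}_c$ relative to $S$ and to the faces with type in $\Sigma$. The empty set gives $\cH$, and the set of all types gives $\HBM$. An inclusion of sets of types gives a morphism of complexes. The following properties are immediate from the definition.
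\begin{itemize}
\item[(P1)] Near any configuration, $\cP_c^\Sigma$ is the external product of the complexes attached to its groups of coincident points. In particular it is stratified.
\item[(P2)] The Verdier dual of $\cP^\Sigma_c$ is $\cP^{\Sigma'}_c$, formed with the dual local system.
\item[(P3)] The stalks of $\cP_c^\Sigma$ vanish on every stratum that has a collision in $\Sigma'$. Dually, the costalks vanish on every stratum that has a collision in $\Sigma$.
\item[(P4)] Both $\cP_c^\Sigma$ and $\h(\cP_c^\Sigma)$ commute with derived base change in $R$.
\end{itemize}

\begin{lemma}\label{L:generic}
Over a field in which $v$ is not a root of unity, the maps $\cH\to\cH^>$, $\cH\to\cH^<$ and $\cH^\ge\to\HBM$ are isomorphisms.
\end{lemma}

\begin{proof}
Suppose that the total collision has exponent $e\ne0$. Rotations of the plane act on $\pi^{-1}(0)$ and preserve the faces. The monodromy of $L$ along a full rotation is $v^{2e}\ne1$, so $L^\Sigma$ has no cohomology on any orbit. Hence the stalk of $\cP^\Sigma_c$ at $0$ vanishes for every $\Sigma$.

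With (P1) and (P3), this shows that $\cP^>_c$ and $\cP^<_c$ have zero stalks outside $\Conf_c$. So both equal $\cP_c^\emptyset$. The last assertion is dual, by (P2).
\end{proof}

\begin{defn}[Intersection homology]\label{D:IC}
Start with $L[m]$ on $\Conf_c$ and add the strata in order of decreasing dimension. To extend across a stratum of complex dimension $d$, with $j$ the open inclusion, use
\begin{itemize}
\item $j_!$ if the stratum has an attractive collision;
\item $Rj_*$ if it has a repulsive collision and no attractive one;
\item $Rj_*$, truncated along the stratum to degrees $<-d$, if all its collisions are neutral.
\end{itemize}
Call the result $\IC_c$, and put $\IH_{c,p}(R)=H^{m-p}\h(\IC_c)$.
\end{defn}

This is Deligne's construction, for a perversity that depends on the stratum \cite[\S2.1]{BBD}. The complex $\IC_c$ is characterized by its restrictions $i^*$ and $i^!$ to the strata. In the first case $i^*=0$. In the second, $i^!=0$. In the third, $i^*$ lies in degrees $<-d$ and $i^!$ in degrees $>-d$.

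\subsection{Stacking and the intersection form}\label{S:stacking}

Let $c=c'+c''$. Consider pairs made of a configuration of color $c'$ on the vertical axis of the unpunctured plane and a configuration in $X_{c''}(\ell)$. Let $W$ be the set of pairs in which the first lies strictly above the second and above the puncture. Then $W$ is open both in the space of pairs and in $X_c(\ell)$, and on $W$ we have $\cP_c^\Sigma=\cP^\Sigma_{c'}\boxtimes\cP^\Sigma_{c''}$.

The orbits of vertical translation of the first configuration meet $W$ in half-lines. So extension by zero from $W$ to the space of pairs is an isomorphism on $R\Gamma_!$. Extension by zero from $W$ to $X_c(\ell)$ then defines the \emph{stacking product}
\[
\cH^\Sigma_{c'}\otimes\cH^\Sigma_{c''}\to\cH^\Sigma_c .
\]
It is associative and compatible with changes of $\Sigma$. It makes the unpunctured homology an algebra and the punctured homology a module over that algebra.

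The set $\Conf_c\cap X_c(\ell)$ is a disjoint union of open $m$-cells, one for each word of color $c$. Thus, as in \cite{BM}, $\cH$ is the free algebra on the $\theta_i$. In the punctured case it is the free module generated by the empty configuration. A monomial is represented by $m$ stacked arcs, each crossing $\ell$ once. If there is a puncture, the arcs are nested around it.

By Lemma~\ref{L:duality}, the complexes $\h(\cP_c^\Sigma)$ and $\h(\cP_c^{\Sigma'})$ are dual. In particular $\HBM_c$ is the dual of $\cH_c$, and the map $\cH_c\to\HBM_c$ is a bilinear form on $\cH_c$. Its value on two monomials is the twisted intersection number of one with the reflection of the other.

Let $n_c$ be the dimension of $\ff_c$ or, in the punctured case, of the component of degree $c$ in $\Lambda_\mu$. The first part of the next lemma is the classical computation of \cite{SV}; see also \cite[\S3.4]{BM}.

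\begin{lemma}\label{L:form}
Up to a unit depending only on $c$, the intersection form is the form of ${}'\ff$. In the punctured case it is the pullback of the contravariant form of $\Lambda_\mu$, multiplied by $\prod_i(1-v_i^{-2})^{c_i}$. For every field $k$, its rank over the field of rational functions $k(v)$ is $n_c$.
\end{lemma}

\begin{proof}
An intersection point matches the arcs of the two monomials, preserving colors. The sign of the matching cancels against $\sgn$. The top arc of $\theta_jx$ can be matched with the $s$-th arc of $\theta_{i_1}\cdots\theta_{i_m}$ when $i_s=j$. This costs a half-turn with each of the first $s-1$ points, and we count these half-turns as positive.

If there is a puncture, the two arcs meet twice, with opposite signs. The two meeting points differ by a full turn around the puncture and the last $m-s$ points. After normalizing the unit we obtain
\[
(\theta_jx,\theta_{i_1}\cdots\theta_{i_m})=\sum_{s:\,i_s=j}v^{\alpha_j\cdot(\alpha_{i_1}+\dots+\alpha_{i_{s-1}})}\,\kappa_s\,(x,\theta_{i_1}\cdots\widehat{\theta_{i_s}}\cdots\theta_{i_m}),
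\]
where $\kappa_s=1$ without a puncture and $\kappa_s=1-v^{2\alpha_j\cdot(\alpha_{i_{s+1}}+\dots+\alpha_{i_m}-\mu)}$ with one. In the first case this is the recursion of \cite[1.2.13]{L}. In the second, the sum is the action of $(v_j-v_j^{-1})\tilde K_j^{-1}E_j$. That operator is $1-v_j^{-2}$ times the adjoint of $F_j$ for the contravariant form \cite[19.1.1--19.1.2]{L}.

So the rank is $n_c$ in characteristic zero, and at most $n_c$ in characteristic $p$. Quantum integers are invertible in the local ring $\A_{(p)}$, so the elements of the canonical basis are $\A_{(p)}$-combinations of monomials. Their Gram matrix lies in $\mathrm{Id}+v^{-1}\mathrm{Mat}(\Z[[v^{-1}]])$ by \cite[14.2.3, 19.3.3]{L}. Its determinant is therefore nonzero modulo $p$.
\end{proof}

\section{A homological model for Lusztig's form}\label{S:algebra}

In Sections~\ref{S:graph} and~\ref{S:bar} the coefficients form a field $k$, of any characteristic, and $v\in k^*$ is arbitrary.

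\subsection{The graph of the master function}\label{S:graph}

Let $\cQ$ be a constructible complex on $X_c\times\C^*$. Extend it to $X_c\times\mathbb P^1$ by the full direct image across $0$ and by zero across $\infty$. Let $\Omega(\cQ)$ be the direct image of this extension on $X_c$. This is a relative version of Deligne's fiber functor for perverse sheaves on $\C^*$; see \cite{Ka}.

Let $u_0$ and $u_\infty$ be the inclusions of $X_c\times\C^*$ in $X_c\times\C$ and in $X_c\times(\mathbb P^1\smallsetminus0)$. Let $p_0$ and $p_\infty$ be the projections of these two spaces to $X_c$. Then
\begin{equation}\label{E:Omega}
\Omega=Rp_{0!}\,Ru_{0*}=Rp_{\infty*}\,u_{\infty!}.
\end{equation}
The affine open embeddings $u_0$ and $u_\infty$ preserve perversity. By Artin's vanishing theorem, $Rp_{0!}$ is left exact and $Rp_{\infty*}$ is right exact for the perverse $t$-structure. Hence $\Omega$ \emph{is exact}.

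Let $\gamma:\Conf_c\to X_c\times\C^*$ be the graph of $\Phi$. It is an affine embedding, so $\gamma_!L[m]$ and $R\gamma_*L[m]$ are perverse.

\begin{prop}\label{P:graph}
The morphism $\cP_c^>\to\cP_c^\ge$ is obtained by applying $\Omega$ to $\gamma_!L[m]\to R\gamma_*L[m]$. In particular, $\cP_c^>$ and $\cP_c^\ge$ are perverse.
\end{prop}

\begin{proof}
Since $\pi$ is proper, we may replace $X_c$ by $\overline{\Conf}_c$ in the definitions of $\Omega$ and $\gamma$, and apply $R\pi_*$ afterwards. The stalk of $\Omega R\gamma_*L$ at a point $z$ is then
\[
\varinjlim_{N,\,t}\ H^*\bigl(N^\circ,\ N^\circ\cap\{|\Phi|>t\};\,L\bigr).
\]
Here $N$ runs over small coordinate boxes around $z$, $N^\circ=N\cap\Conf_c$, and $t\to\infty$. The limit does not change if we drop the factor $g$ from \eqref{E:monomial}.

In the coordinates $\log\varrho_J$, both $N^\circ$ and $N^\circ\cap\{|\Phi|>t\}$ are then convex. For large $t$, the second set is nonempty exactly when some $e_J$ is negative. So the stalk is zero if $z$ lies on an attractive face, and is $L_z$ otherwise. This says that $\Omega R\gamma_*L=L^\ge$.

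Verdier duality exchanges $\gamma_!$ with $R\gamma_*$, and exchanges the roles of $0$ and $\infty$. The same computation for $1/\Phi$ and the dual local system therefore gives $\Omega\gamma_!L=L^>$. Finally, the inclusion is the only morphism $L^>\to L^\ge$ that is the identity on the interior.
\end{proof}

Let $\cP_c$ be the image of $\cP_c^>\to\cP_c^\ge$ in the category of perverse sheaves. Since $\Omega$ is exact,
\begin{equation}\label{E:P}
\cP_c=\Omega(\gamma_{!*}L[m]).
\end{equation}
External products over a field are exact, so $\cP_c$ also satisfies (P1).

\begin{prop}\label{P:field}
\begin{enumerate}
\item The perverse sheaf $\cP_c$ is isomorphic to $\IC_c$.
\item The space $\h(\cP_c)$ is the image of $\cH_c^>\to\cH_c^\ge$. Its dimension is $n_c$, whatever $k$ and $v$ are.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We check the conditions stated after Definition~\ref{D:IC}. By (P1) and the K\"unneth formula, it is enough to consider the total collision. Let $e$ be its exponent and put $\cQ=\gamma_{!*}L[m]$. The action $s\cdot(z,t)=(sz,s^et)$ of $\R_{>0}$ preserves the graph of $\Phi$, so $\cQ$ is constant along its orbits. We use the contraction principle recalled in the Appendix.

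If $e<0$, the action contracts $X_c\times(\mathbb P^1\smallsetminus0)$ to the point $(0,\infty)$. By \eqref{E:Omega} and \eqref{E:P}, the stalk of $\cP_c$ at $0$ is
\[
R\Gamma(X_c,\cP_c)=R\Gamma\bigl(X_c\times(\mathbb P^1\smallsetminus0),u_{\infty!}\cQ\bigr)=(u_{\infty!}\cQ)_{(0,\infty)}=0 .
\]

If $e>0$, the action contracts $X_c\times\C$ to $(0,0)$. The costalk of $\cP_c$ at $0$ is $R\Gamma_!(X_c,\cP_c)=R\Gamma_!(X_c\times\C,Ru_{0*}\cQ)$. This is the costalk of $Ru_{0*}\cQ$ at $(0,0)$, which is zero.

If $e=0$, then by (P3) the sheaf $\cP_c^>$ has zero stalks on the smallest stratum, and $\cP_c^\ge$ has zero costalks there. Now $\cP_c$ is a quotient of the first and a subobject of the second. So it has no nonzero quotient or subobject supported on that stratum. This is the middle perversity condition.

(2) The functor $\h$ is exact on stratified perverse sheaves by Lemma~\ref{L:duality}. This gives the first assertion, and shows that $\dim\h(\cP_c)$ is an Euler characteristic. We have
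\[
\gamma_{!*}L[m]=(\gamma_{!*}\sgn[m])\otimes\mathcal L ,
\]
with $\mathcal L$ pulled back from $\C^*$. The Euler characteristics of the stalks of this complex do not depend on $v$. They determine those of its direct images, and so they determine the Euler characteristic of $\h(\cP_c)$.

Thus $\dim\h(\cP_c)$ is independent of $v$. It is also unchanged by extension of the field, so we may compute it with $v$ an indeterminate. It then equals $n_c$, by Lemmas~\ref{L:generic} and~\ref{L:form}.
\end{proof}

The arguments of this section apply equally to the graph of $1/\Phi$, with the same $L$. This gives \emph{mirror} statements, in which $>$ and $\ge$ are replaced by $<$ and $\le$, and attractive and repulsive collisions are exchanged.

\subsection{Stalks and bar complexes}\label{S:bar}

Let $(\F_c)$ be one of the families $\cP^>$, $\cP^<$, $\cP$, or the mirror of $\cP$. Stacking defines an algebra $A=\bigoplus_c\h(\F_c)$ in the unpunctured case, and an $A$-module $M=\bigoplus_c\h(\F_c)$ in the punctured case. The next lemma is well known in characteristic zero \cite{BFS,KS}.

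\begin{lemma}\label{L:bar}
For $c\neq0$, the stalk of $\F_c$ at $0$ is, up to a shift, the component of degree $c$ of the reduced bar complex computing $\Tor^A(k,k)$. In the punctured case the same holds for $\Tor^A(k,M)$. In particular, if this stalk vanishes, then $\h(\F_c)$ is spanned by products $\h(\F_{c'})\cdot\h(\F_{c''})$ with $c'\neq0$, and with $c''\neq 0$ as well if there is no puncture.
\end{lemma}

\begin{proof}
List the points of a configuration on $\ell$ from top to bottom, with the puncture last. Let $W_s\subset X_c(\ell)$ be the open set where the $s$-th point is strictly above the next one. The complement $Z$ of the union of the $W_s$ consists of total collisions. It is a line or a point, so $R\Gamma_!(Z,\F_c)$ is a shift of the stalk at $0$.

An intersection of $r$ of the $W_s$ cuts the configuration into $r+1$ stacked blocks. As in Section~\ref{S:stacking}, its compactly supported cohomology is
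\[
\bigoplus A_{c^{0}}\otimes\dots\otimes A_{c^{r}},
\]
in degree $0$, where the sum is over the possible colorings of the blocks. In the punctured case the last factor is $M_{c^r}$. Inclusions between these intersections induce stacking products. Now tensor the exact sequence of sheaves
\[
\cdots\to\bigoplus_{s<s'}k_{W_s\cap W_{s'}}\to\bigoplus_sk_{W_s}\to k_{X_c(\ell)}\to k_Z\to0
\]
with $\F_c$, and apply $R\Gamma_!$.
\end{proof}

\subsection{Integral coefficients}\label{S:integral}

We now work over $\A$. We use two standard facts about this regular domain. A bounded complex with finitely generated cohomology, which is concentrated in degree $0$ over every residue field, is a projective module. A map of finitely generated projective modules, which has the same rank over every residue field, has a direct summand as its image.

By (P4), Proposition~\ref{P:graph}, its mirror and Lemma~\ref{L:duality}, the complexes $\h(\cP^\Sigma_c)$ for $\Sigma\in\{>,\ge,<,\le\}$ are the projective modules $\cH_c^\Sigma$. They commute with base change. Let $B_c$ be the image of $\cH^>_c\to\cH^\ge_c$.

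\begin{prop}\label{P:integral}
The module $B_c$ is a direct summand of $\cH_c^\ge$. For every $R$, the group $\IH_{c,p}(R)$ vanishes for $p\ne m$. The group $\IH_{c,m}(R)$ equals $B_c\otimes R$, and it is the image of $\cH_c^>\to\cH_c^\ge$ with coefficients in $R$.
\end{prop}

\begin{proof}
The first assertion follows from Proposition~\ref{P:field}(2). Hence the image over $R$ is $B_c\otimes R$.

We show, one stratum at a time, that $\IC_c$ commutes with derived base change from $\A$. This is clear for $j_!$. It holds for $Rj_*$ because the links of the strata are compact. Consider a stratum of dimension $d$ with only neutral collisions. Represent the stalk of $Rj_*$ there by a bounded complex $(C,\delta)$ of finitely generated projective $\A$-modules.

For a residue field $k$, the induction hypothesis and Proposition~\ref{P:field}(1) identify $\tau_{<-d}(C\otimes k)$ with a stalk of $\cP_c$. By (P1) and Lemma~\ref{L:bar}, the Euler characteristic of this stalk is determined by the dimensions of the spaces $\h(\cP_\lambda)$. So it does not depend on $k$. On the other hand it equals
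\[
\sum_{p<-d}(-1)^p\operatorname{rk}C^p+(-1)^d\operatorname{rk}(\delta^{-d-1}\otimes k).
\]
Hence $\delta^{-d-1}$ has constant rank. So $C$ is the direct sum of a complex of projectives in degrees $<-d$ and one in degrees $\ge-d$. The truncation therefore commutes with every base change.

Next, the identity of $L[m]$ extends uniquely to morphisms $\cP_c^>\to\IC_c\to\cP_c^\ge$, and their composite is the natural map. Indeed, for each of these three morphisms and on each stratum outside $\Conf_c$, either the source has zero stalks or the target has zero costalks.

By Proposition~\ref{P:field}, over every residue field $\h(\IC_c)$ is concentrated in degree $0$, and the maps
\[
\cH_c^>\to\h(\IC_c)\to\cH_c^\ge
\]
are respectively surjective and injective. So over $\A$ the complex $\h(\IC_c)$ is a projective module, the first map is surjective and the second is injective. Thus $\h(\IC_c)=B_c$, and base change gives the result for $R$.
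\end{proof}

Since $\cH^>\to\cH^\ge$ respects stacking, its image $\IH(R)$ inherits the product.

\subsection{Generators of the dual form}

Let $r$ be Lusztig's twisted coproduct on $\ff$. It maps $U$ to $U\otimes U$ \cite[1.4.2]{L}, and it is adjoint to the product. Hence $U^*$ is a subalgebra of $\ff$. We need two facts about integrable modules.

First, if the component of degree $c$ of $\Lambda_\mu$ is nonzero, then
\begin{equation}\label{E:weights}
c\cdot c\le2\,\mu\cdot c .
\end{equation}
This is \cite[Prop.~11.4(a)]{Kac}, since $\Lambda_\mu$ has the classical weights \cite[33.1.3]{L}.

Second, consider the module map $V(\mu+\nu)\to V(\mu)\otimes V(\nu)$ that sends $\eta_{\mu+\nu}$ to $\eta_\mu\otimes\eta_\nu$. Bao and Wang \cite[Thm.~2.7 and Prop.~2.11]{BW} prove that it sends the canonical basis to part of an $\A$-basis. So it remains injective after any base change.

\begin{lemma}\label{L:dual}
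If $|c|\ge2$ and $e(c)\ge0$, then $U_c^*=\sum U^*_{c'}U^*_{c''}$, where the sum is over $c=c'+c''$ with $c',c''\neq0$.
\end{lemma}

\begin{proof}
It is enough to prove surjectivity of the multiplication over each residue field $k$. Transposing, we must show that $U_k$ has no nonzero element $x$ of degree $c$ with $r(x)=x\otimes1+1\otimes x$. Suppose that $x$ is such an element.

The coproduct of $x$ in the quantum group is $r(x)$, up to the order of the factors, powers of $v$ and Cartan elements \cite[1.2.11, 3.1.5]{L}. So $x(\eta_\mu\otimes\eta_\nu)$ is a linear combination of $x\eta_\mu\otimes\eta_\nu$ and $\eta_\mu\otimes x\eta_\nu$. By the second fact above, the set of dominant $\mu$ such that $x\eta_\mu=0$ in $V_k(\mu)$ is closed under addition.

Let $\omega_i$ be the fundamental weights. For $\mu=|c|\sum_i\omega_i$, the map $U\to V(\mu)$ is an isomorphism in degree $c$, so $x\eta_\mu\ne0$. Hence $x\eta_{\omega_i}\ne0$ for some $i$. Then \eqref{E:weights} gives $c\cdot c\le2d_ic_i$, so that
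\[
0\le e(c)\le-\sum_{j\ne i}c_jd_j .
\]
Thus $c=c_i\alpha_i$, and the inequality $c\cdot c\le2d_ic_i$ forces $c_i\le1$. This contradicts $|c|\ge2$.
\end{proof}

\subsection{Identification of the lattices}

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:image}]
Take the plane without puncture, and coefficients in $\A$. The modules $\cH^>$, $\cH^<$ and $\cH^\ge$ are torsion free. By Lemma~\ref{L:generic}, $\cH^>$ and $\cH^<$ are therefore $\A$-forms of the algebra ${}'\ff$, and $\cH^\ge$ injects in $\HBM$.

By Lemma~\ref{L:duality}, $\cH^\ge_c$ is the dual of $\cH^<_c$. By Lemma~\ref{L:form}, the map $\cH_c^>\to\cH_c^\ge$ is then given by the form of ${}'\ff$. So $B=\bigoplus B_c$ is the image of $\cH^>$ in $\ff$. In the same way, the image $B'$ of $\cH^<\to\cH^\le$ is the image of $\cH^<$ in $\ff$. Both are subalgebras.

Since $B_c$ is a direct summand of the dual of $\cH_c^<$, every linear form on $B_c$ is the pairing with an element of $\cH_c^<$. Hence $B_c$ and $B'_c$ are dual lattices in $\ff_c$.

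We prove that $B_c=U_c$ and $B'_c=U_c^*$ by induction on $|c|$. By duality, either equality implies the other. Both are clear for $|c|\le1$, so let $|c|\ge2$.

Suppose that $e(c)\le0$. By (P3), the stalk of $\cP_c^>$ at $0$ vanishes. By Lemma~\ref{L:bar}, $\cH_c^>$ is spanned by products over every residue field, and hence over $\A$. So
\[
B_c=\sum B_{c'}B_{c''}=\sum U_{c'}U_{c''},
\]
with $c',c''\neq 0$. Since $e(n\alpha_i)=d_in(n-1)>0$ for $n\ge2$, the coloring $c$ is not a multiple of a simple root. So no generator of $U$ has degree $c$, and the last sum is $U_c$.

Suppose that $e(c)\ge0$. Then the stalk of $\cP_c^<$ at $0$ vanishes. The same argument and Lemma~\ref{L:dual} give
\[
B'_c=\sum B'_{c'}B'_{c''}=\sum U^*_{c'}U^*_{c''}=U_c^* .
\]

Thus $B=U$ and $B'=U^*$. Proposition~\ref{P:integral} and its mirror give the statements over $R$. The embedding $U=B\subset\HBM$ is an algebra morphism that sends $\theta_i$ to the horizontal arc of color $\alpha_i$. It is therefore the morphism of \cite{BM}.
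\end{proof}

\begin{rmk}[Canonical basis]
The reflection in the vertical axis fixes the monomials and inverts $v$, so it induces the bar involution. By \cite[14.2.3, 14.4.3]{L}, the canonical basis is now characterized topologically up to sign. It consists of the homogeneous classes in $\IH(\A)$ that are fixed by this reflection and whose self-intersection lies in $1+v^{-1}\Z[[v^{-1}]]$. For $\mathfrak{sl}_2$, explicit cycles related to canonical bases were found in \cite{FKV}.
\end{rmk}

\section{Weyl modules from homology}\label{S:modules}

\subsection{One puncture}

\begin{proof}[Proof of Theorem~\ref{T:modules} for $n=1$]
Let $M_c$ be the image of $\cH_c^>\to\cH_c^\ge$ over $\A$ in the punctured case. By Lemmas~\ref{L:generic} and~\ref{L:form}, $M=\bigoplus M_c$ is a lattice in $\Lambda_\mu$, with $M_0=\A\eta_\mu$. The unpunctured $\cH^>$ acts on it through its image in $\ff$, which we have shown to be $U$.

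Let $c\ne0$ and $M_c\ne0$. Then \eqref{E:weights} gives $e_\mu(c)\le-\sum c_id_i<0$, so the total collision is attractive. By (P3) and Lemma~\ref{L:bar}, applied over every residue field,
\[
M_c=\sum_{c'\ne0}U_{c'}M_{c-c'} .
\]
By induction $M=U\eta_\mu=V(\mu)$. Proposition~\ref{P:integral} gives the statement for every $R$.
\end{proof}

\subsection{Several punctures}\label{S:several}

Place punctures $w_1,\dots,w_n$ in order on the real axis, with weights $\mu_1,\dots,\mu_n$. The master function now has a factor $\prod_a(z_a-w_p)^{-\mu_p\cdot\beta_a}$ for each puncture. Let $\ell$ be the union of the upward vertical rays $\ell_p$ issuing from the $w_p$. The definitions of $\cP^\Sigma_c$ and $\IC_c$ are unchanged.

\begin{proof}[Proof of Theorem~\ref{T:modules}]
The complexes $\cP_c^>$ and $\cP_c^\ge$ are locally external products of complexes involving at most one puncture. So over a field they are perverse, and by Proposition~\ref{P:field}(1) their image $\cP_c$ is $\IC_c$. We have
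\[
X_c(\ell)=\bigsqcup_{c^1+\dots+c^n=c}\ \prod_pX_{c^p}(\ell_p).
\]
Near each piece, $\cP_c^>$, $\cP_c^\ge$ and $\cP_c$ are external products of the corresponding complexes for one puncture. By the K\"unneth formula, $\cH^>\to\cH^\ge$ is the tensor product of the $n$ maps for one puncture. Over $\A$ its image is thus the direct summand $V(\mu_1)\otimes\dots\otimes V(\mu_n)$, and over a field its image is $\bigoplus_c\h(\cP_c)$. The proof of Proposition~\ref{P:integral} now applies without change.

It remains to identify the action, which is the computation of \cite[\S4.5.1]{BM}. The generator $\theta_i$ acts by stacking a horizontal line above a class. This line crosses each ray once, so modulo $S$ it is a sum of $n$ short arcs. Reaching the $p$-th arc from the side of $w_n$ requires a half-turn around each later ray and its puncture. Number the punctures in the direction that makes these half-turns positive. A later ray $\ell_{p'}$ carrying the color $c^{p'}$ then contributes $v^{\alpha_i\cdot(c^{p'}-\mu_{p'})}$. So $\theta_i$ acts by
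\[
\sum_p1^{\otimes(p-1)}\otimes F_i\otimes(\tilde K_i^{-1})^{\otimes(n-p)},
\]
which is Lusztig's coproduct. This determines the action of $U$ over $\A$, and hence over $R$.
\end{proof}

\begin{rmk}
The lattices we obtain are stable under the whole of Lusztig's integral quantum group, because they are tensor products of Weyl modules. We do not construct the divided powers of the raising operators by a separate homological operation.
\end{rmk}

\subsection{A vanishing theorem}

\begin{proof}[Proof of Corollary~\ref{C:tor}]
Over a field, the algebra and the module attached to the family $\cP$ are $U_k$ and $V_k(\mu)$. By Proposition~\ref{P:field}(1), the stalk of $\cP_c$ at $0$ vanishes when the total collision is attractive. Lemma~\ref{L:bar} then gives (1) and (3), and the mirror family gives (2).

Over $\A$, the component of degree $c$ of each bar complex is a bounded complex of finitely generated free modules. It is acyclic over every residue field, so it is contractible. It therefore remains acyclic over every $R$.
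\end{proof}

\appendix

\section{Contraction and duality}\label{A:duality}

We recall the \emph{contraction principle} \cite[\S3.7]{KSch}. Let $\R_{>0}$ act on a locally compact metrizable space $Z$, and let $\F$ be a bounded complex whose cohomology sheaves are constant along the orbits.
\begin{itemize}
\item[(a)] If $O\subset Z$ is open and $\{s:sz\in O\}$ is a nonempty interval for every $z\in Z$, then $R\Gamma(Z,\F)=R\Gamma(O,\F)$.
\item[(b)] If the action extends continuously to $s=0$, with image $Z_0$, then $R\Gamma(Z,\F)=R\Gamma(Z_0,\F)$. Dually, if $Z_0$ is a point and $\F$ is constructible, then $R\Gamma_!(Z,\F)$ is the costalk at that point.
\end{itemize}
Statement (b) follows from (a), since $Z_0$ has a basis of star-shaped neighborhoods.

Consider the plane with at most one puncture. Without a puncture, use the coordinates $z=x+iy$. With a puncture, use the parabolic coordinates $iz=(x+iy)^2$, in which $(x,y)$ is defined up to a common sign. In both cases $\ell=\{x=0\}$.

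Let $\tau$ be the map exchanging $x$ and $y$. It is a Euclidean reflection of the plane that fixes the puncture. It preserves the strata and the faces, and it exchanges $L$ with its dual. Put $\ell'=\tau(\ell)=\{y=0\}$, and write $\mathbb D$ for Verdier duality.

\begin{lemma}\label{L:duality}
Let the coefficients be $\A$ or a field, and let $\F$ be a stratified complex on $X_c$. The dual of $\h(\F)$ is naturally $\h(\tau^*\mathbb D\F)$. In particular $\h(\cP_c^\Sigma)$ and $\h(\cP_c^{\Sigma'})$ are dual. Over a field, $\h$ is an exact functor from stratified perverse sheaves to vector spaces.
\end{lemma}

\begin{proof}
The dilations of $x$ and of $y$ are homeomorphisms of the plane that fix the puncture. They preserve the strata, so the contraction principle applies to $\F$. For $t\ge0$, let $T_t$ be the open set of configurations having a point with $|y|>t$. Thus $T_0$ is the complement of $X_c(\ell')$. For $t>0$, apply (a) to the dilation of $y$ and then (b) to the dilation of $x$. This gives
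\[
R\Gamma(X_c,T_0;\F)=R\Gamma(X_c,T_t;\F)=R\Gamma\bigl(X_c(\ell),\,T_t\cap X_c(\ell);\F\bigr).
\]
The sets $X_c(\ell)\smallsetminus T_t$ are compact and exhaust $X_c(\ell)$. So $\h(\F)$ is the cohomology of $\F$ with supports in $X_c(\ell')$.

By Verdier duality, the dual of $\h(\F)$ is the cohomology of $\mathbb D\F$ with supports in $X_c(\ell)$. Applying $\tau$ identifies this with $\h(\tau^*\mathbb D\F)$. The second assertion follows from (P2).

A stratum of complex dimension $d$ meets $X_c(\ell)$ in cells of real dimension $d$. On these cells a perverse sheaf $\F$ lies in degrees $\le-d$. So $\h(\F)$ lies in degrees $\le0$. The same holds for the perverse sheaf $\tau^*\mathbb D\F$, so by duality $\h(\F)$ is concentrated in degree $0$.
\end{proof}

\end{document}
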